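\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf \Large On the oscillatory instability of the neutrino asymmetry in the early universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We have studied analytically the asymmetry generated by active-sterile neutrino oscillations, using the momentum dependent quantum kinetic equations. The latest numerical study of its sign concluded that sign oscillations in these equations are a numerical artefact. We find that the continuum equations do have an oscillatory instability, caused by the step which the moving resonance leaves in the sterile spectrum. For a narrow resonance it has a sharp threshold, which is $\sin^22\theta\simeq7\times10^{-7}$ at $\delta m^2=-1\,{\rm eV}^2$. In the limit of slow expansion we prove that an extremely small fluctuation then makes the asymmetry change sign many times, and decides its sign while it grows. The loss of information is obtained as an explicit integral and can reach hundreds of bits. We compare with the numerical literature. The later, strongly non-linear evolution is not treated.
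\end{abstract}

Oscillations between an active neutrino and a lighter sterile neutrino can amplify a small lepton asymmetry in the early universe by many orders of magnitude \cite{FTV,FV}. The sign of the asymmetry matters for Big Bang nucleosynthesis. If it is decided by fluctuations, the universe can break up into domains of opposite lepton number \cite{domain}.

The sign was first studied with the quantum rate equations (QRE's), in which all neutrinos are given the same momentum. Shi \cite{shi} and Enqvist et al.~\cite{EKS} found rapid sign oscillations and a sensitive dependence on the parameters. Braad and Hannestad \cite{BH} measured this sensitivity with Lyapunov exponents. They found that a finite amount of information is lost, that it can exceed the roughly 25 bits needed for thermal fluctuations to matter, and they expected similar behaviour from the full quantum kinetic equations (QKE's). The sign pattern of the QRE's was later found to be fractal \cite{AA}.

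For the QKE's the numerical results disagree. Di Bari and Foot \cite{DF} saw rapid oscillations for $\sin^22\theta$ above about $10^{-6}$, but could not exclude numerical error and noted that an analytic description was lacking. Kainulainen and Sorri \cite{KS} confirmed the oscillations with an adaptive grid. Hannestad, Hansen and Tram \cite{HHT} then found that the oscillations disappeared at high resolution, and concluded that the chaos is of numerical origin. To our knowledge this is where the question has remained.

Our aim is to treat the QKE's without any momentum grid. We derive a dispersion relation for the asymmetry, find the threshold for oscillatory instability, and follow the time dependent equations through the onset. The dispersion relation is set up as for plasmas \cite{penrose} and dense neutrino gases \cite{BDR}. The passage through the onset uses the standard slow manifold construction \cite{fenichel} and is an instance of a delayed Hopf bifurcation \cite{delay}.

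{\it Equations ---}
We consider $\nu_\alpha-\nu_s$ mixing with $\alpha=\mu$ or $\tau$ and $\delta m^2<0$. Let $x=p/T$ and $f(x)=1/(e^x+1)$. The density matrix is $\frac12f(P_0+{\bf P}\cdot\boldsymbol\sigma)$, and the relative populations are $n_{\alpha,s}=\frac12(P_0\pm P_z)$. The QKE's are \cite{DF,KS,HHT}
\begin{equation}\label{qke}
\begin{aligned}
\dot P_x&=-V_zP_y-DP_x, & \dot P_y&=V_zP_x-V_xP_z-DP_y,\\
\dot n_\alpha&=\tfrac12V_xP_y+2D(n_{\rm eq}-n_\alpha), & \dot n_s&=-\tfrac12V_xP_y,
\end{aligned}
\end{equation}
with $D=0.46\,G_F^2T^5x$ and
\begin{equation}
V_x=\frac{\delta m^2\sin2\theta}{2xT},\qquad
V_z=\frac{|\delta m^2|\cos2\theta}{2xT}-bx+V_L,\qquad
b=\frac{7\sqrt2\pi^2G_FT^5}{45M_Z^2}.
\end{equation}
The thermal term $b$ is evaluated with equilibrium densities. The asymmetry potential is $V_L=\sqrt2G_FN_\gamma L$, where $L=2L_{\nu_\alpha}+\tilde L$ and the constant $\tilde L$ comes from the other species. Repopulation drives $n_\alpha$ to $n_{\rm eq}=f(x-\xi)/f(x)$, with $\xi=O(L_{\nu_\alpha})$. For antineutrinos $V_L$ and $\xi$ change sign. The system is closed by\footnote{This is the normalisation of Ref.~\cite{DF}. As printed, Eq.~(2.19) of Ref.~\cite{HHT} has half this coefficient, which would halve $\kappa$ below.}
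\begin{equation}\label{Ldot}
\dot L=\frac{1}{4\zeta(3)}\int dx\,x^2f\,V_x\,(P_y-\bar P_y).
\end{equation}
The momentum is a continuous variable on a fixed interval $[x_{\min},x_{\max}]$, with $x_{\min}>0$, which contains the resonance at all times considered.

For $L=0$ the resonance is at $x_r=(|\delta m^2|\cos2\theta/2bT)^{1/2}\propto T^{-3}$. We measure all rates in units of $V_r=bx_r\propto T^2$, and define
\begin{equation}
d\tau=V_r\,dt,\qquad \ell=\frac{V_L}{V_r},\qquad r=\frac{x_r}{x},\qquad v=r-\frac1r,\qquad d=\frac{D}{V_r}=\frac{d_0}{r}.
\end{equation}
The constant $d_0=0.0205$ measures the width of the resonance. With $s=\tan2\theta$ the other parameters are
\begin{equation}
\epsilon=\frac{H}{V_r},\qquad \gamma=\frac{\pi s^2}{12\epsilon},\qquad \kappa=\frac{45}{14\pi^4}\frac{M_Z^2}{T^2}\,s^2 .
\end{equation}
Both $\epsilon$ and $\gamma$ are constant, and $\sigma=\ln x_r$ obeys $d\sigma/d\tau=3\epsilon$. Put $M=|\delta m^2|/{\rm eV}^2$ and $s_6=10^6\sin^22\theta$. For $g_*=10.75$ and small mixing, $T=23.4\,M^{1/6}x_r^{-1/3}$ MeV and
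\begin{equation}\label{numbers}
\epsilon=1.14\times10^{-5}M^{-1/2},\qquad \gamma=0.0229\,s_6M^{1/2},\qquad \kappa=0.501\,s_6M^{-1/3}x_r^{2/3}.
\end{equation}

Writing $P_x+iP_y=-sU$, Eqs.~(\ref{qke}) and (\ref{Ldot}) become
\begin{equation}\label{sys}
\begin{aligned}
\frac{dU}{d\tau}&=[i(v+\ell)-d]\,U-ir(n_\alpha-n_s), &
\frac{dn_s}{d\tau}&=-\epsilon\frac{6\gamma}{\pi}\,r\,{\rm Im}\,U,\\
\frac{dn_\alpha}{d\tau}&=2d(n_{\rm eq}-n_\alpha)-\frac{dn_s}{d\tau}, &
\frac{d\ell}{d\tau}&=-\epsilon\ell+\kappa\int dx\,xf\,{\rm Im}(U-\bar U).
\end{aligned}
\end{equation}
A bar on $U$ or $n$ denotes antineutrinos. We expand in $\epsilon$ at fixed $d_0$, $\gamma$ and $\kappa$, taking $\tilde L=O(\epsilon)$. Then $L=O(\epsilon\ell)$ and $n_{\rm eq}=1+O(\epsilon)$. The sterile populations $S=(n_s,\bar n_s)$ are slow variables, and $X=(\ell,U,\bar U,n_\alpha,\bar n_\alpha)$ are fast.

At leading order there is a symmetric solution, which we call the background:
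\begin{equation}
\ell=0,\qquad n_\alpha=\bar n_\alpha=1,\qquad n_s=\bar n_s=1-w,\qquad U=\bar U=\frac{-irw}{d-iv}.
\end{equation}
Inserting this in the equation for $n_s$ and using $dr/d\tau=3\epsilon r$ gives
\begin{equation}\label{step}
w=e^{-\gamma\Theta(r)},\qquad \Theta(r)=\frac{2d_0}{\pi}\int_0^r\frac{r'^2\,dr'}{d_0^2+(1-r'^2)^2}.
\end{equation}
Thus $w$ has a step of height about $\gamma$ and width $d_0$, located at the resonance. It separates the momenta which have already been resonant from those which have not.

{\it Analytical results ---}
Let ${\cal A}(\sigma)$ be the linearisation of the fast equations about the background at $\epsilon=0$. It is a bounded operator on continuous functions of $x$. Perturbations of $n_\alpha$, $\bar n_\alpha$ and $U+\bar U$ are damped and receive no feedback from $\ell$. For the remaining variables, $U^-=U-\bar U$ obeys
\begin{equation}
\frac{dU^-}{d\tau}=(iv-d)U^-+\frac{2rw}{d-iv}\,\ell .
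\end{equation}
We solve for the real and imaginary parts of $U^-$ with $\ell\propto e^{z\tau}$, and change variable with $|dx|=x_r\,dv/(1+r^2)$. This gives the dispersion relation
\begin{equation}\label{disp}
z=\chi(z),\qquad \chi(z)=2\eta\int dv\,g\,w\,K,\qquad
K=\frac{v\,(z+2d)}{(d^2+v^2)\,[(z+d)^2+v^2]},
\end{equation}
where
\begin{equation}
\eta=\kappa x_r^2f(x_r),\qquad g(v)=\frac{f(x_r/r)}{(1+r^2)f(x_r)} .
\end{equation}
The same elimination gives the resolvent of ${\cal A}$, whose $\ell\ell$ element is $1/(z-\chi(z))$. For ${\rm Re}\,z>-\min d$ the spectrum therefore consists of the roots of Eq.~(\ref{disp}). We call the background stable if there is no root with ${\rm Re}\,z\ge0$. We will need
\begin{equation}
g(0)=\tfrac12,\qquad g'(0)=\tfrac14h,\qquad h=x_r[1-f(x_r)]-1 .
\end{equation}
The function $h$ increases with $x_r$ and vanishes at $x_r=1.28$.

We now use the narrowness of the resonance, and let $d_0\to0$ with $\gamma/d_0$ and $\eta/d_0$ fixed. Here and below, $c$ and $C$ are positive constants. The kernel can be written in two ways,
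\begin{equation}\label{kernel}
K=\frac1z\left[\frac{v}{d^2+v^2}-\frac{v}{(z+d)^2+v^2}\right]
=\frac{1}{2i}\left[\frac{1}{(d-iv)(z+d-iv)}-\frac{1}{(d+iv)(z+d+iv)}\right].
\end{equation}
Since $d\ge cd_0$, the first form gives $|z\chi|\le C\eta\ln(1/d_0)$ for ${\rm Re}\,z\ge0$. All roots in this half plane therefore tend to zero.

We split $w=1+(w-1)$ and use the second form. In the part with $w$ replaced by 1, the integrand is analytic near $v=0$ apart from the poles. These lie below the real axis in the first term and above it in the second. We move the two contours away from the poles, onto fixed small semicircles. Setting $z=d=0$ there leaves $2\pi\eta g'(0)=\pi\eta h/2$, with an error $O(\eta|z|+\eta d_0)$. The part with $w-1$ is at most $C\eta\gamma/d_0$, by the Cauchy--Schwarz inequality. Hence the roots have $z=O(d_0)$.

Put $z=2d_0\lambda$ and $v=d_0t$, so that $\lambda$ is measured in units of the collision rate $2D$ at the resonance. By Eq.~(\ref{step}), $(1-w)/\gamma\to\frac12+\frac1\pi\arctan t$. For bounded $\lambda$ we have $d_0^2|K|\le C(1+|t|)^{-3}$, so the limit can be taken under the integral. The constant $\frac12$ drops out by parity, and the remaining integral is
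\begin{equation}
\int_{-\infty}^{\infty}dt\,\arctan t\left[\frac{t}{1+t^2}-\frac{t}{k^2+t^2}\right]=\pi\ln\frac{1+k}{2},\qquad k=1+2\lambda .
\end{equation}
(Both sides vanish at $k=1$, and an integration by parts shows that both have derivative $\pi/(1+k)$.) The dispersion relation becomes
\begin{equation}\label{main}
\Psi(\lambda)\equiv\lambda+a\,\frac{\ln(1+\lambda)}{\lambda}=G,\qquad
G=\frac{\pi\eta h}{4d_0},\qquad a=\frac{\eta\gamma}{4d_0^2}.
\end{equation}
The convergence is locally uniform in a neighbourhood of ${\rm Re}\,\lambda\ge0$, and also holds for derivatives with respect to $x_r$. Simple roots and transversal crossings of the imaginary axis therefore carry over to Eq.~(\ref{disp}) for small $d_0$.

The term $G$ is the familiar positive feedback from the slope of the thermal spectrum, and it acts without delay. The term with $a$ comes from the step. A positive $\ell$ moves the neutrino resonance into undepleted momenta and the antineutrino resonance into depleted ones, which reduces $\ell$. It is known that sterile production delays the growth \cite{FV,DF}. What matters here is that this restoring force lags by about one collision time, so that it can overshoot.\footnote{A similar effect of a narrow spectral feature is known in inhomogeneously broadened lasers \cite{casperson}.}

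The unstable roots of Eq.~(\ref{main}) can be classified completely. Define $e_\lambda(u)=1/(u+\lambda)$ and $\langle\phi\rangle=a\int_1^\infty\phi(u)\,du/u$. Then $\Psi=\lambda+\langle e_\lambda\rangle$, which is convex for real $\lambda\ge0$ with $\Psi(0)=a$, and
\begin{equation}\label{diff}
\Psi(\lambda_1)-\Psi(\lambda_2)=(\lambda_1-\lambda_2)\left[1-\langle e_{\lambda_1}e_{\lambda_2}\rangle\right].
\end{equation}
Let $\lambda$ be a non-real root with ${\rm Re}\,\lambda\ge0$. Applying Eq.~(\ref{diff}) to $\lambda$ and $\lambda^*$ gives $\langle|e_\lambda|^2\rangle=1$. This has three consequences.

First, $|u+\lambda|>u$ implies $\langle|e_\lambda|^2\rangle<a/2$, so that $a>2$.

Second, any further root $\lambda'\ne\lambda,\lambda^*$ has $\langle e_\lambda e_{\lambda'}\rangle=1$, and the Cauchy--Schwarz inequality gives $\langle|e_{\lambda'}|^2\rangle>1$. So $\lambda'$ is real and $\Psi'(\lambda')<0$. For $G>a$ there is a positive root with $\Psi'>0$, so there can be no non-real root.

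Third, $\Psi'(\lambda)=1-\langle e_\lambda^2\rangle$ with $|\langle e_\lambda^2\rangle|<1$. The root is therefore simple, and
\begin{equation}\label{half}
\frac{\partial\,{\rm Re}\,\lambda}{\partial G}={\rm Re}\,\frac{1}{\Psi'(\lambda)}>\frac12 .
\end{equation}

For $a\le2$, $\Psi$ increases along the positive axis, and the only instability is a real root which appears at $G=a$. For $a>2$ there is exactly one imaginary pair $\lambda=\pm i\Omega_H$, given by
\begin{equation}\label{hopf}
\Omega_H^2=\frac a2\ln(1+\Omega_H^2),\qquad G=G_H\equiv a\,\frac{\arctan\Omega_H}{\Omega_H}.
\end{equation}
By Eq.~(\ref{half}) the pair moves to the right as $G$ increases. It is bounded by the condition $\langle|e_\lambda|^2\rangle=1$, so it must reach the real axis, and it does so where $\Psi'=0$, at $G=G_2\equiv\min_{\lambda>0}\Psi$. For $G_H<G<G_2$ this pair is the only instability. For $G<G_H$ the background is stable. Indeed, a real root needs $G\ge G_2$, and a non-real one, followed to smaller $G$, would have to cross the imaginary axis below $G_H$.

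As the universe cools, $G/a=\pi d_0h/\gamma$ increases. It reaches 1 at $x_r=x_*$, where
\begin{equation}\label{xstar}
h(x_*)=\frac{\gamma}{\pi d_0}.
\end{equation}
Also $a\propto x_r^{8/3}f(x_r)$, so $d\ln a/d\sigma=\frac53-h$. Suppose that $\gamma<5\pi d_0/3$, so that $a$ increases up to $x_*$. With the convention $G_H=a$ for $a\le2$, the ratio $G_H/a$ does not increase with $a$. Then $(G-G_H)/a$ increases strictly up to $x_*$. It is negative at early times, and it is positive at $x_*$ exactly when $a(x_*)>2$. We have thus shown the following.

\medskip\noindent
{\bf (A)} {\it In the narrow resonance limit, with $\gamma<5\pi d_0/3$, the threshold for oscillatory instability is
\begin{equation}\label{threshold}
a(x_*)=2 .
\end{equation}
Below it there is no non-real unstable root at any time. Above it the background is stable until the unique $x_H<x_*$ at which $G=G_H$. There a simple pair of roots crosses the imaginary axis transversally.}
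\medskip

The condition $a(x_*)>2$ remains sufficient for larger values of $\gamma/d_0$, and when $\eta$ is not small. Since $\chi/\eta$ does not depend on $\eta$, the expansions $\chi(0)\simeq2d_0(G-a)$ and $\chi'(0)\simeq a/2$ need only small $d_0$ and $\gamma$. The background is stable at early times, when $\eta$ is small and $h<0$. Suppose that $\chi'(0)>1$ at the first zero of $\chi(0)$. Then $z-\chi(z)$ is negative for small $z>0$ and positive for large $z$, so there is a positive root, and it is also present slightly earlier. The roots in the right half plane are bounded and move continuously, and none can yet have passed through $z=0$. Stability was therefore first lost to a complex pair.

With the values in Eq.~(\ref{numbers}),
\begin{equation}\label{aG}
a=6.80\,s_6^2M^{1/6}x_r^{8/3}f(x_r),\qquad \frac Ga=\frac{2.82\,h}{s_6M^{1/2}} .
\end{equation}
Table 1 gives the resulting threshold, which depends only weakly on the mass difference.

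\begin{table}[t]
\begin{center}
\begin{tabular}{l|cccc}
$|\delta m^2|/{\rm eV}^2$ & 0.1 & 1 & 10 & 100\\ \hline
$10^7\sin^22\theta$ & 9.5 & 7.3 & 5.3 & 3.9\\
$x_*$ & 1.38 & 1.53 & 1.85 & 2.58\\
$\gamma$ & 0.007 & 0.017 & 0.039 & 0.090\\
$\eta$ & 0.49 & 0.20 & 0.09 & 0.04\\
$\epsilon/d_0^2$ & 0.085 & 0.027 & 0.009 & 0.003
\end{tabular}
\end{center}
\caption{The threshold from Eqs.~(\ref{xstar})--(\ref{aG}). The last three rows give the quantities which have been treated as small. The ratio $\epsilon/d_0^2$ measures how far the resonance moves in one collision time, relative to its width.}
\end{table}

We next return to the non-linear, time dependent system (\ref{sys}), at fixed $d_0$. We assume what (A) provides above threshold. The background is stable for $x_0\le x_r<x_H$. At $x_H$ the only roots with ${\rm Re}\,z\ge0$ are a simple pair $\pm i\Omega$, and $d\,{\rm Re}\,z/d\sigma>0$ there. At the initial point $x_0$, we take $S$ within $O(\epsilon)$ of the background and $X$ within a sufficiently small fixed distance of it. The sign of the initial asymmetry is arbitrary. From now on $z$ denotes the root which passes through $i\Omega$, at time $\tau_H$.

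\medskip\noindent
{\bf (B)} {\it Fix any $q>1$, and change $\ell$ by $\mu=\pm\epsilon^q$ at $\tau_H$. Let $A(\tau)=|\mu|\exp\int_{\tau_H}^\tau{\rm Re}\,z\,d\tau'$. As $\epsilon\to0$, until $A$ reaches $\epsilon^{2/3}$,
\begin{equation}\label{B}
\ell(\tau)=2\mu\,{\rm Re}\,\frac{\exp\int_{\tau_H}^{\tau}z\,d\tau'}{1-\chi'(i\Omega)}+o(A)+O(\epsilon).
\end{equation}}

\noindent
{\bf (C)} {\it Let the pair remain non-real, unstable and the only roots with ${\rm Re}\,z\ge0$ for $x_H<x_r\le x_2$. Along any solution which stays within $O(\epsilon)$ of the background on this interval, the loss of information in bits is
\begin{equation}\label{C}
I=\frac{1}{3\epsilon\ln2}\int_{\ln x_H}^{\ln x_2}{\rm Re}\,z\,d\sigma+O(1).
\end{equation}}

\noindent
Here $I$ is $\log_2$ of the largest growth factor of an infinitesimal perturbation. The exactly symmetric solution at $\tilde L=0$ is one to which (C) applies.

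To prove (B), write Eq.~(\ref{sys}) as $dX/d\tau=F(X,S,\sigma,\epsilon)$ and $dS/d\tau=\epsilon E(X,\sigma)$. The maps $F$ and $E$ are smooth in the supremum norm, and $\partial_XF={\cal A}$ is invertible on the background. The implicit function theorem then defines functions $X_k(S,\sigma,\epsilon)$ near the background by
\begin{equation}
F(X_0)=0,\qquad F(X_{k+1})=\epsilon\left[\partial_SX_k\,E(X_k)+3\,\partial_\sigma X_k\right].
\end{equation}
By induction, $X_{k+1}-X_k=O(\epsilon^{k+1})$, together with its derivatives. Choose an integer $n>q$ and put $Y=X-X_n$. Let $S_0$ be the background value of $S$. Gronwall's inequality, applied over a time $O(1/\epsilon)$, gives
\begin{equation}
\|S-S_0\|\le C\epsilon\Big(1+\int\|Y\|\,d\tau\Big).
\end{equation}
As long as $\int\|Y\|\,d\tau\le1$, the $\ell$ component of $X_n$ is therefore $O(\epsilon)$, and
\begin{equation}\label{Y}
\frac{dY}{d\tau}={\cal A}(\sigma)Y+O({\cal R}),\qquad {\cal R}=(\epsilon+\|Y\|)\|Y\|+\epsilon^{n+1}.
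\end{equation}

Near $x_H$, let $\psi$ be the amplitude of $Y$ along the eigenvector for $z$, normalised to have $\ell=1$. Let $Q$ project on the spectrum other than the pair, and define
\begin{equation}
W=\sup_{t\ge0}e^{ct}\|e^{{\cal A}t}QY\| .
\end{equation}
For small $c$ this is equivalent to $\|QY\|$ and Lipschitz in $\sigma$, and it decays at rate $c$ under ${\cal A}$. Since $d\sigma/d\tau=3\epsilon$, Eq.~(\ref{Y}) gives
\begin{equation}\label{ineq}
\left|\frac{d\psi}{d\tau}-z\psi\right|\le C{\cal R},\qquad \frac{dW}{d\tau}\le-cW+C{\cal R}.
\end{equation}

Up to a fixed $x_1$ slightly below $x_H$, the whole spectrum is strictly stable and we can take $Q=1$. There the second inequality makes the initial deviation decay exponentially, and $Y=O(\epsilon^{n+1})$ at $x_1$. Between $x_1$ and $x_H$ we have ${\rm Re}\,z\le0$, so Gronwall's inequality gives $Y=O(\epsilon^n)$ at $\tau_H$. This is negligible compared with $\mu$. Just after the change in $\ell$, the residue of the resolvent gives
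\begin{equation}
\psi=\frac{\mu}{1-\chi'(i\Omega)}+O(\epsilon^n),\qquad W=O(|\mu|).
\end{equation}

After $\tau_H$, ${\rm Re}\,z$ grows linearly in $\epsilon(\tau-\tau_H)$. The amplitude $A$ therefore reaches $\epsilon^{2/3}$ after a time $\tau_1=O(\sqrt{\epsilon^{-1}\ln\epsilon^{-1}})$. Suppose that $\|Y\|\le C'A$ up to some moment in this interval, with $C'$ a large constant. Then ${\cal R}=O(\epsilon^{2/3}A)$, and integrating Eq.~(\ref{ineq}) gives
\begin{equation}
\left|\psi\,e^{-\int z\,d\tau'}-\psi(\tau_H)\right|=O(\epsilon^{2/3}\tau_1|\mu|),\qquad
W\le C|\mu|+O(\epsilon^{2/3}A).
\end{equation}
Since $\epsilon^{2/3}\tau_1\to0$, these estimates improve on the assumed bound, which therefore holds on the whole interval. For the same reason this interval adds only $o(1)$ to $\int\|Y\|\,d\tau$. Finally $\ell=2\,{\rm Re}\,\psi+O(W)+O(\epsilon)$, which is Eq.~(\ref{B}).

To prove (C), linearise the equations for $Y$ and $S$ about the given solution. Define $\psi$ and $W$ for the tangent vector, and add the norm of its $S$ component to $W$. Then $|d\psi/d\tau-z\psi|$ and $dW/d\tau$ are both at most $C\epsilon(|\psi|+W)$. Gronwall's inequality gives the upper bound in Eq.~(\ref{C}). The cone $W\le|\psi|$ is invariant once ${\rm Re}\,z>4C\epsilon$, which happens a time $O(1)$ after $\tau_H$. Inside the cone $d\ln|\psi|/d\tau\ge{\rm Re}\,z-2C\epsilon$, and this gives the lower bound.

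Equation~(\ref{B}) has two consequences. While $A$ grows from $\epsilon^{5/6}$ to $\epsilon^{2/3}$ the first term dominates, and the number of sign changes of $L$ is at least of order $\sqrt{\epsilon^{-1}\ln\epsilon^{-1}}$. Moreover, the two signs of $\mu$ give opposite asymmetries at leading order, whatever the signs of $\tilde L$ and of the initial asymmetry. If the fluctuation has either sign with equal probability, then so does $L$ at this stage.

For a narrow resonance, Eqs.~(\ref{half}) and (\ref{C}) give the leading order bound
\begin{equation}\label{Ibound}
I\ge\frac{d_0}{3\epsilon\ln2}\int_{\ln x_H}^{\ln x_2}(G-G_H)\,d\sigma ,
\end{equation}
where $x_2$ can be taken up to the point at which $G=G_2$. As an example, take $\delta m^2=-10\,{\rm eV}^2$ and $\sin^22\theta=10^{-6}$. Equations~(\ref{hopf}) and (\ref{aG}) give $x_H=1.77$, corresponding to $T=28$ MeV, with $\Omega_H=2.6$ and $x_2=2.12$. The integrand is 0, 1.4 and 3.1 at the beginning, middle and end of an interval of length $0.18$ in $\sigma$. The right hand side of Eq.~(\ref{Ibound}) is then about 700 bits, far above the 25 bits which separate an asymmetry of $10^{-10}$ from fluctuations of $10^{-18}$ \cite{BH,DF}.

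The constants in the proof include a slow, non-oscillating growth which starts at $h=0$. We estimate it at leading order, to check that it does not end the linear regime before $x_H$ in this example. For $z\ll d_0$ the sterile production rate is $\frac12s^2\Lambda(v\pm\ell)$, with $\Lambda(v)=d_0/(d_0^2+v^2)$, and $v$ increases at the rate $6\epsilon$. A mode $\ell\propto e^{z\tau}$ thus produces
\begin{equation}
n_s-\bar n_s=s^2\ell\int_0^\infty dt\,e^{-zt}\Lambda'(v-6\epsilon t).
\end{equation}
This adds $\frac12\eta\int dv\,\Lambda\,(n_s-\bar n_s)$ to $d\ell/d\tau=2d_0(G-a)\ell$. Convolving the two Lorentzians and dropping $z/2d_0$, we find
\begin{equation}
\frac Ga=\omega\int_0^\infty\frac{e^{-\omega u}\,du}{1+u^2},\qquad \omega=\frac{d_0z}{3\epsilon}.
\end{equation}
In the example $G/a\le0.46$ before $x_H$, so that $\omega\le0.56$. The number of e-folds, $\int\omega\,d\sigma/d_0$, is then below nine. Before the growth starts $L$ has been driven down to about $10^{-15}$ \cite{DF}, so it stays far below $2\times10^{-8}$, the value at which $\ell=d_0$.

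{\it Discussion ---}
We have shown that the continuum QKE's possess an oscillatory instability, and that above its threshold small fluctuations produce sign changes and a large loss of information. The conclusion of Ref.~\cite{HHT}, that such behaviour is purely numerical, can therefore not hold in general. The expectation of Ref.~\cite{BH} is borne out in this respect, although the mechanism needs a continuous spectrum and is absent from the QRE's.

The results account for the main features of the onset reported by Di Bari and Foot \cite{DF}, with no adjustable parameter. For $\delta m^2=-10\,{\rm eV}^2$ they see the transition at $\sin^22\theta\simeq(7$--$8)\times10^{-7}$, slightly above our threshold of $5.3\times10^{-7}$. They find its position to be nearly independent of $\delta m^2$, as in Table 1. They also quote oscillation periods of $10^{-3}$--$10^{-2}$ MeV in temperature, and our example gives $\pi\epsilon T/(d_0\Omega_H)=6\times10^{-3}$ MeV.

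Our results are also compatible with the solutions displayed in Ref.~\cite{HHT}, which have $(M,s_6)=(0.01,0.1)$, $(0.01,1)$ and $(1,1)$. The first of these, where the Lyapunov analysis was done, is far below threshold. For the other two, Eq.~(\ref{threshold}) puts the threshold at $s_6\simeq1.2$ and $0.73$. The former value is rough, since $\eta$ and $\epsilon/d_0^2$ are not small there. The latter becomes $1.0$ with the normalisation printed in that paper.

Ref.~\cite{HHT} also mentions a smooth solution at $(1,10)$. There $a(x_*)\simeq400$, and we predict that the background is unstable to oscillations. The proof of (B) shows that, without noise, the mode reaches the onset with an amplitude smaller than any power of $\epsilon$. An implicit solver with long steps can in addition damp a growing oscillation. We have not established that this explains the discrepancy. It can be tested by perturbing $L$ near $x_H$ and integrating with steps shorter than the period.

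Several limitations should be kept in mind. Statements (A)--(C) are asymptotic, first in $\epsilon$ and then, for (A), in $d_0$. The numbers we quote are leading order values without rigorous error bounds. We have used the standard relaxation form of the collision term and a homogeneous plasma, so spatial transport must be added before domains can be discussed. The larger mass differences in Table 1 are excluded by direct limits on neutrino masses, and are included because the disputed calculations were made there.

Finally, (B) follows the asymmetry only until $\ell$ is of order $\epsilon^{2/3}$. We have not determined the upper boundary of the oscillating region, and we have not proved that the final sign is random, since $\tilde L$ could in principle select a sign again during the non-linear stage. What we have shown is that, above threshold, the sign of the growing asymmetry is set by fluctuations and not by the initial asymmetry.

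\begin{thebibliography}{99}
\bibitem{FTV} R.~Foot, M.~J.~Thomson and R.~R.~Volkas, Phys. Rev. D {\bf 53}, R5349 (1996).
\bibitem{FV} R.~Foot and R.~R.~Volkas, Phys. Rev. D {\bf 55}, 5147 (1997).
\bibitem{domain} X.~Shi and G.~M.~Fuller, Phys. Rev. Lett. {\bf 83}, 3120 (1999).
\bibitem{shi} X.~Shi, Phys. Rev. D {\bf 54}, 2753 (1996).
\bibitem{EKS} K.~Enqvist, K.~Kainulainen and A.~Sorri, Phys. Lett. B {\bf 464}, 199 (1999).
\bibitem{BH} P.-E.~N.~Braad and S.~Hannestad, hep-ph/0012194.
\bibitem{AA} K.~N.~Abazajian and P.~Agrawal, JCAP {\bf 10}, 006 (2008), arXiv:0807.0456.
\bibitem{DF} P.~Di Bari and R.~Foot, Phys. Rev. D {\bf 61}, 105012 (2000), hep-ph/9912215.
\bibitem{KS} K.~Kainulainen and A.~Sorri, JHEP {\bf 02}, 020 (2002), hep-ph/0112158.
\bibitem{HHT} S.~Hannestad, R.~S.~Hansen and T.~Tram, JCAP {\bf 04}, 032 (2013), arXiv:1302.7279.
\bibitem{penrose} O.~Penrose, Phys. Fluids {\bf 3}, 258 (1960).
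\bibitem{BDR} A.~Banerjee, A.~Dighe and G.~Raffelt, Phys. Rev. D {\bf 84}, 053013 (2011).
\bibitem{fenichel} N.~Fenichel, J. Diff. Eq. {\bf 31}, 53 (1979).
\bibitem{delay} A.~I.~Neishtadt, Diff. Eq. {\bf 23}, 1385 (1987); S.~M.~Baer, T.~Erneux and J.~Rinzel, SIAM J. Appl. Math. {\bf 49}, 55 (1989).
\bibitem{casperson} L.~W.~Casperson, IEEE J. Quantum Electron. {\bf 14}, 756 (1978).
\end{thebibliography}

\end{document}
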